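# Root estimation in conditioned Galton–Watson trees: sharp rates and arbitrary offspring laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n$ be the best probability of identifying the root of a size-conditioned Galton–Watson tree from its unrooted shape. Brandenberger, Devroye and Goh proved that $nP_n\to\sup_i ip_i/p_{i-1}$ for critical offspring laws with finite variance and bounded ratios $p_i/p_{i-1}$. This limit is infinite unless the tail is at most Poissonian. We find an asymptotic equivalent of $P_n$ for every critical law with finite variance. We also treat all offspring laws, and indeed all simply generated trees, with no moment, regularity or criticality assumption. For these we determine $\lim nP_n$, $\limsup P_n$, and the limiting fraction of vertices needed in a confidence set for the root. One ingredient is a general condensation theorem: in every subcritical family, complete condensation occurs along a subsequence.

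## 1. Introduction

### The model

Fix weights $w_i\ge0$ with $w_0>0$ and $w_k>0$ for some $k\ge2$. Let $T_n$ be a random plane tree on $n$ vertices, chosen with probability $Z_n^{-1}\prod_v w_{d(v)}$, where $d(v)$ is the number of children of $v$. We consider only $n\ge 2$ with $Z_n>0$. If $w$ is a probability law, $T_n$ is a Galton–Watson tree conditioned on its size. Write $\Delta_n=\max_v d(v)$.

Label the vertices uniformly at random and forget the root and the plane order. This gives a tree $F_n$ on $[n]$. Let $J$ be the label of the root. Define $P_n(K)$ as the largest probability that a set of $K$ vertices, chosen after seeing $F_n$, contains $J$. Thus $P_n=P_n(1)$ is the success probability of the maximum-likelihood estimator.

We use the canonical offspring law of [2, §§7–8]. Let $\Phi(t)=\sum w_it^i$ have radius of convergence $\rho$. Let $\tau$ be the solution of $t\Phi'(t)=\Phi(t)<\infty$ if there is one, and let $\tau=\rho$ otherwise. Then $\tau$ and $\Phi(\tau)$ are finite, and
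$$p_i=w_i\tau^i/\Phi(\tau)$$
is a probability law with mean $\mu\le1$. If $\mu<1$, then $\tau=\rho$. If $\tau>0$, replacing $w$ by $p$ does not change the law of $T_n$. If $\tau=0$, then $p_0=1$. For a critical offspring law, $p=w$.

Let $\xi,\xi_1,\xi_2,\dots$ be independent with law $p$, and let $S_n=\xi_1+\dots+\xi_n$. Put
$$r(i)=\frac{(i+1)p_{i+1}}{p_i},\qquad X=r(\xi),\qquad s=\sum_{i\ge1:\;p_{i-1}=0}ip_i,\qquad \beta=s+1-\mu,$$
with $r(i)=\infty$ when $p_i=0$. Note that $\mathbf EX=1-\beta$.

### Previous results

Brandenberger, Devroye and Goh [1] identified the optimal estimator. Assuming $\mu=1$, $\mathbf E\xi^2<\infty$ and $\sup_{i:p_i>0}p_{i+1}/p_i<\infty$, they proved:

* if $s=0$, then $nP_n\to\sup_i ip_i/p_{i-1}$ (their main result, Theorem 5);
* $P_n\to s$ (Lemma 6 and Theorem 7).

The first limit is finite only if $p_i\le C^i/i!$ for some $C$. Otherwise it does not give the order of $P_n$. They also compute the rate for the geometric law, and sketch $P_n\sim\mathbf E\Delta_n/n$ for finite-variance laws with $r$ increasing and $p_{i+1}/p_i\to1$.

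I know of no later improvement of these results. Recent work on root finding, such as [3], concerns recursively grown trees.

### New results

The first theorem removes all three hypotheses and also covers confidence sets. Define
$$\Lambda(\alpha)=\beta+\int_0^\infty\min\{\alpha,\mathbf P(X>t)\}\,dt,\qquad 0\le\alpha\le1 .$$

**Theorem 1.** *For every weight sequence:*

*(a) $nP_n\to\sup_{i:p_i>0}r(i)$ if $\beta=0$, and $nP_n\to\infty$ if $\beta>0$.*

*(b) If $1\le K_n=o(n)$, then*
$$s\le\liminf P_n(K_n)\le\limsup P_n(K_n)=s+1-\mu .$$
*The limit exists if $\mu=1$, and more generally if $\Delta_n/n\to1-\mu$ in probability.*

*(c) If $K_n/n\to\alpha\in(0,1]$, then $P_n(K_n)\to\Lambda(\alpha)$.*

Thus $P_n\to0$ if and only if $p$ is critical and its support has no gaps. The upper limit in (b) cannot in general be replaced by a limit: Section 7 gives weights with $\liminf P_n=0$ and $\limsup P_n=1$.

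The function $\Lambda$ is continuous, concave and nondecreasing, with $\Lambda(1)=1$. So by (c), for $0<\varepsilon<1$, the least $K$ with $P_n(K)\ge1-\varepsilon$ is
$$n\min\{\alpha:\Lambda(\alpha)\ge1-\varepsilon\}+o(n).$$

For critical laws with $s>0$, Theorem 1 already gives an asymptotic equivalent of $P_n(K)$. The next theorem does so for all remaining critical laws of finite variance.

Let $\operatorname{Top}_K$ denote the sum of the $K$ largest entries of a list. Put $f(z)=\mathbf Ez^\xi$ and
$$G_n(K)=\frac1n\,\mathbf E\operatorname{Top}_K\big(r(\xi_1),\dots,r(\xi_n)\big),\qquad \phi_n(j)=\inf_{0<z\le1}f(z)^nz^{j-n}.$$
Define $\widetilde G_n(K)$ like $G_n(K)$, except that each entry $r(\xi_v)$ is independently kept with probability $\phi_n(\xi_v)$ and otherwise replaced by $0$. Both quantities involve only independent, unconditioned variables.

**Theorem 2.** *Suppose $\mu=1$, $s=0$ and $\mathbf E\xi^2<\infty$.*

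*(a) $P_n(K)\sim\widetilde G_n(K)$ uniformly in $1\le K\le n$. In particular,*
$$P_n\sim\frac1n\int_0^\infty\Big[1-\Big(1-\sum_{i:\,r(i)>t}p_i\phi_n(i)\Big)^{n}\Big]dt .$$

*(b) Suppose $\mathbf E\xi^3<\infty$, or more generally that $\mathbf E[\xi;\xi>\varepsilon\sqrt n]=o(G_n(1))$ for every $\varepsilon>0$. Then $P_n(K)\sim G_n(K)$ uniformly in $K$. In particular,*
$$P_n\sim\frac1n\,\mathbf E\max_{v\le n}\frac{(\xi_v+1)\,p_{\xi_v+1}}{p_{\xi_v}} .$$

*(c) The exponent $3$ is optimal. There is a critical law with full support and all moments of order less than $3$ finite, for which $\liminf P_n/G_n(1)=0$.*

For regular tails we obtain the rate without a variance or criticality assumption.

**Theorem 3.** *If all $p_i>0$ and $p_{i+1}/p_i\to\kappa>0$, then $P_n\sim\kappa\,\mathbf E\Delta_n/n$.*

For critical laws with $s=0$, infinite variance and non-convergent ratios, Theorem 1 gives $P_n\to0$ and $nP_n\to\infty$. We do not determine the rate in that case.

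The main external input is Janson's theorem [2, Theorem 7.11]. For every weight sequence and every fixed $i$, the number $N_i$ of vertices of $T_n$ with $i$ children satisfies
$$N_i/n\to p_i\quad\text{in probability.}\tag{1}$$

## 2. The posterior law of the root

We rederive the posterior found in [1, Theorem 1], keeping track of its normalization.

Let $D_v$ be the number of children of the vertex labelled $v$, and put
$$Y_v=\deg_{F_n}(v)-1=D_v-\mathbf 1\{v=J\}.$$
Let $F$ be a labelled tree with degrees $y_u+1$. When rooted at $v$, it has $(y_v+1)\prod_u y_u!$ plane orderings. Hence
$$\mathbf P(F_n=F,J=v)=\frac{\prod_u y_u!}{n!\,Z_n}\,(y_v+1)w_{y_v+1}\prod_{u\ne v}w_{y_u}.$$
So the posterior law of $J$ depends on $F_n$ only through $Y$. When $\sum y_u=n-2$, there are $(n-2)!/\prod y_u!$ labelled trees with these degrees. Therefore
$$\mathbf P(Y=y,J=v)=\frac{(y_v+1)w_{y_v+1}\prod_{u\ne v}w_{y_u}}{n(n-1)Z_n}.\tag{2}$$
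Equivalently, for $\sum d_u=n-1$,
$$\mathbf P(D=d)=\frac{\prod_u w_{d_u}}{nZ_n},\qquad \mathbf P(J=v\mid D)=\frac{D_v}{n-1}.\tag{3}$$

By (1), the empirical law of $(Y_v)$ converges to $p$ in total variation, in probability. By (1) and (3),
$$\mathbf P(Y_J=i)\to(i+1)p_{i+1}.\tag{4}$$

When $\tau>0$ we may take $w=p$. Then (3) says that $\mathbf P(S_n=n-1)=nZ_n$, and that $D$ is distributed as $(\xi_1,\dots,\xi_n)$ given $S_n=n-1$.

Still for $\tau>0$, call $r(Y_v)$ the *score* of $v$. A vertex of infinite score must be the root. If there is no such vertex, (2) shows that the posterior is proportional to the scores. In either case it is optimal to choose the $K$ highest scores.

## 3. Condensation along a subsequence

For subcritical power laws, $\Delta_n/n\to1-\mu$ in probability [4]; see [5, 6] for regularly varying laws. This fails for general weights, since $\Delta_n/n$ can tend to $0$ along a subsequence [2, Example 19.37]. We show that it always holds along some subsequence.

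The use of a truncated exponential tilt is in the spirit of Foss and Korshunov's work on lower limits of convolution tails [7].

**Proposition 4.** *For every weight sequence, $\limsup\mathbf E\Delta_n/n=1-\mu$. Moreover, $\Delta_n/n\to1-\mu$ in probability along a subsequence.*

*Proof.* For every $L$ we have $\Delta_n\le L+n-\sum_{i\le L}iN_i$. So (1) gives
$$\mathbf E\big(\Delta_n/n-(1-\mu)\big)_+\to0.$$
Both claims therefore follow once we prove $\limsup\mathbf E\Delta_n/n\ge1-\mu$. We may assume $\mu<1$, so that $\tau=\rho<\infty$. Fix $m\in(\mu,1)$.

**Step 1: a law close to $p$ with mean $m$.** For $t>\rho$ and real $x\ge0$, consider the probability law proportional to
$$c_i(x)\,w_it^i,\qquad c_i(x)=\min\{1,(x+1-i)_+\}.$$
Its mean is continuous in $x$ and vanishes at $x=0$. The mean tends to infinity with $x$, because $\Phi(t)=\infty$. Choose $x=x(t)$ so that the mean is $m$, and call the resulting law $q$.

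As $t\downarrow\rho$, we have $x(t)\to\infty$. Otherwise $x(t)\to x_0<\infty$ along a sequence, and the law proportional to $c_i(x_0)p_i$ would have mean $m$. But its mean is at most $\mu$, since $c_i(x_0)$ is nonincreasing in $i$.

It follows that $q_i/q_0\to p_i/p_0$ for each $i$. The laws $q$ have mean $m$, so they are tight. Thus $q_i\to p_i$ for each $i$.

**Step 2: truncation lowers the expected maximum.** Let $\mathcal T$ be an unconditioned Galton–Watson tree with offspring law $q$. If $\mathbf P(|\mathcal T|=n)>0$, then the law of $\mathcal T$ given $|\mathcal T|=n$ is the law of $T_n$ reweighted by $C=\prod_v c_{d(v)}(x)\in[0,1]$.

Put $k=\lceil x\rceil$. Then $C=1$ if $\Delta_n<k$, and $C=0$ if $\Delta_n>k$. Hence $b=\mathbf E[\Delta_nC]/\mathbf EC$ is at most $k$, and
$$\mathbf E\Delta_n\ge b\,\mathbf EC+k\,\mathbf E(1-C)\ge b=\mathbf E\big[\Delta(\mathcal T)\bigm||\mathcal T|=n\big].$$
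Set
$$\theta_L=\sup_{n>L}\frac{\mathbf E\Delta_n}{n},\qquad A_L(q)=\mathbf E\big[|\mathcal T|;|\mathcal T|\le L\big].$$
Since $\mathbf E|\mathcal T|=1/(1-m)$, we obtain
$$\mathbf E\big[\Delta(\mathcal T);|\mathcal T|>L\big]\le\theta_L\Big(\frac1{1-m}-A_L(q)\Big).\tag{5}$$

**Step 3: the first large vertex.** Generate $\mathcal T$ in depth-first order from independent offspring numbers $\eta_1,\eta_2,\dots$. The event
$$E_j=\{|\mathcal T|\ge j,\ \eta_1,\dots,\eta_{j-1}\le L\}$$
is independent of $\eta_j$ and contains $\{j\le|\mathcal T|\le L\}$. The events $E_j\cap\{\eta_j>L\}$ are disjoint. On the $j$th of them, $|\mathcal T|>L$ and $\Delta(\mathcal T)\ge\eta_j$. Summing over $j$ gives
$$\mathbf E\big[\Delta(\mathcal T);|\mathcal T|>L\big]\ge A_L(q)\Big(m-\sum_{i\le L}iq_i\Big).\tag{6}$$

The quantity $A_L(q)$ is a polynomial in $q_0,\dots,q_{L-1}$. Letting $t\downarrow\rho$ in (5) and (6) therefore yields
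$$A_L(p)(m-\mu)\le\theta_L\Big(\frac1{1-m}-A_L(p)\Big).$$
Now let $L\to\infty$. Since $A_L(p)\to1/(1-\mu)$,
$$\frac{m-\mu}{1-\mu}\le\Big(\limsup_n\frac{\mathbf E\Delta_n}n\Big)\frac{m-\mu}{(1-m)(1-\mu)}.$$
So the upper limit is at least $1-m$. Let $m\downarrow\mu$. ∎

## 4. Proof of Theorem 1

We freely use randomized procedures, since they cannot beat the best deterministic one.

For $p_i>0$ and $\alpha\in[0,1]$, let
$$h_\alpha(i)=\min\Big\{1,\frac{(\alpha-\mathbf P(X>r(i)))_+}{\mathbf P(X=r(i))}\Big\}.$$
If $r(i)=x$, then $\mathbf P(X=x)h_\alpha(i)$ is the length of $[0,\alpha]\cap I_x$, where $I_x=(\mathbf P(X>x),\mathbf P(X\ge x)]$. The intervals $I_x$ with $x>t$ partition $[0,\mathbf P(X>t)]$ up to a null set. Hence, for every real $t$,
$$\mathbf E[h_\alpha(\xi);X>t]=\min\{\alpha,\mathbf P(X>t)\}.$$
Taking $t<0$, and then integrating over $t>0$, gives
$$\mathbf Eh_\alpha(\xi)=\alpha,\qquad \mathbf E\big[X(1-h_\alpha(\xi))\big]=1-\Lambda(\alpha).\tag{7}$$

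**Upper bounds in (b) and (c).** Let $K_n/n\to\alpha\in[0,1]$. If $\tau=0$, then $\Lambda\equiv1$ and there is nothing to prove. Otherwise use the optimal rule, breaking ties uniformly.

Fix $i$ with $p_i>0$. The proportions of vertices with score above $r(i)$ and equal to $r(i)$ converge in probability to $\mathbf P(X>r(i))$ and $\mathbf P(X=r(i))$. So the conditional probability, given $(Y,J)$, of selecting a given vertex of score $r(i)$ converges in probability to $h_\alpha(i)$. By (4),
$$\mathbf P(Y_J=i,\ J\text{ is not selected})\to p_ir(i)(1-h_\alpha(i)).$$
Summing over $i$, Fatou's lemma and (7) give $\limsup P_n(K_n)\le\Lambda(\alpha)$. For (b), note that $\Lambda(0)=\beta$.

**Lower bound in (c).** Fix $0<\alpha'<\alpha$. Choose a finite subset $B$ of the support of $p$ with $\mathbf P(\xi\notin B)<\alpha-\alpha'$. Select all vertices with $Y_v\notin B$, and select each other vertex independently with probability $h_{\alpha'}(Y_v)$.

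By (1) and (7), at most $K_n$ vertices are selected, with probability tending to $1$. By (4) and (7), the probability of missing the root tends to
$$\sum_{i\in B}p_ir(i)(1-h_{\alpha'}(i))\le1-\Lambda(\alpha').$$
Let $\alpha'\uparrow\alpha$.

**Lower bounds in (b).** We prove that, for every weight sequence,
$$P_n\ge s+\mathbf E\Delta_n/n-o(1).\tag{8}$$
Together with Proposition 4 and the upper bound, this gives all of (b).

We use a smoothed version of the rule that picks the largest degree, as in the exponential mechanism of McSherry and Talwar [8]. Let $\eta=n^{-1/2}$, and choose a vertex $V$ with probability proportional to $e^{\eta Y_v}$. Put $g_v=e^{\eta D_v}/\sum_u e^{\eta D_u}$. Then
$$\mathbf P(V=J\mid D,J)\ge e^{-\eta}g_J.$$
Since the entropy of $g$ is at most $\log n$,
$$\eta\sum_v g_vD_v=\log\sum_u e^{\eta D_u}+\sum_v g_v\log g_v\ge\eta\Delta_n-\log n.$$
By (3), for fixed $L$,
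$$\mathbf P(V=J,\ D_J>L)\ge e^{-\eta}\,\frac{\mathbf E\Delta_n-\sqrt n\log n-L}{n-1}=\frac{\mathbf E\Delta_n}{n}-o(1).$$

Now output a vertex with $w_{Y_v}=0$ if there is one; such a vertex must be the root. Otherwise output $V$. This rule succeeds on each of the disjoint events
$$\{D_J\le L,\ w_{Y_J}=0\}\quad\text{and}\quad\{D_J>L,\ V=J\}.$$
By (4), the probability of the first tends to $\sum_{1\le i\le L:\,p_{i-1}=0}ip_i$. Letting $L\to\infty$ proves (8).

**Part (a).** Choosing uniformly from an optimal $K$-set shows that $P_n\ge P_n(K)/K$. So (c) gives, for every $\alpha\in(0,1]$,
$$\liminf nP_n\ge\frac{\Lambda(\alpha)}\alpha=\frac\beta\alpha+\int_0^\infty\min\Big\{1,\frac{\mathbf P(X>t)}\alpha\Big\}dt.$$
As $\alpha\downarrow0$, this tends to $\infty$ if $\beta>0$, and to $R=\sup_{i:p_i>0}r(i)$ if $\beta=0$.

If $\beta=0$ and $R<\infty$, then $p_i\le R^i/i!$. Theorem 2, whose proof does not use Theorem 1, then gives $\limsup nP_n\le R$. ∎

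## 5. Proof of Theorem 2

Here $w=p$ is critical, with variance $\sigma^2\in(0,\infty)$. Since $s=0$, its support is an interval; in particular $p_0,p_1>0$.

Write $\mathbf E'$ for expectation conditional on $S_n=n-2$. Summing (2) over $y$ and over the $K$ best choices of $v$ gives the exact formula
$$P_n(K)=\frac{\mathbf P(S_n=n-2)}{(n-1)\,\mathbf P(S_n=n-1)}\;\mathbf E'\operatorname{Top}_K\big(r(\xi_1),\dots,r(\xi_n)\big).\tag{9}$$
The prefactor is $(1+o(1))/n$ by the local limit theorem.

The scores can be very irregular, so very rare events may dominate the expectation in (9). We therefore need to remove the conditioning with a small *relative* error, uniformly over sets of degrees.

**Lemma 5.** *The function $\phi_n$ is nonincreasing and $\phi_n(0)=1$. For integers $i,j\ge0$,*
$$\phi_n(i+j)\le\phi_n(i)\phi_n(j),\tag{10}$$
$$\mathbf P(S_{n-1}=n-2-j)\le\phi_n(j)\le\exp\big(-j^2/(2n\mathbf E\xi^2)\big).\tag{11}$$
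*If $j=o(\sqrt n)$, then $\phi_n(j)\to1$. For fixed $k\ge0$ and $C>0$, uniformly in integers $0\le j\le Cn^{2/3}$,*
$$\mathbf P(S_{n-k}=n-2-j)=(1+o(1))\frac{\phi_n(j)}{\sigma\sqrt{2\pi n}}.\tag{12}$$

*Proof.* Jensen's inequality gives $f(z)\ge z$, so $\phi_n(0)=1$. The function $\log\phi_n$ is an infimum of nonincreasing affine functions. It is thus nonincreasing and concave, and it vanishes at $0$. This gives (10).

For $0<z\le1$,
$$\mathbf P(S_{n-1}=n-2-j)\le f(z)^{n-1}z^{j+2-n}\le f(z)^nz^{j-n}.$$
Also $f(e^{-u})\le\exp(-u+u^2\mathbf E\xi^2/2)$ for $u\ge0$. Taking $u=j/(n\mathbf E\xi^2)$ completes the proof of (11).

For the rest we use Cramér's tilt $p^z_i=p_iz^i/f(z)$. Let $m(z)$ be its mean. Its variance is $zm'(z)$, which tends to $\sigma^2$ as $z\uparrow1$. So for $j\le Cn^{2/3}$ and large $n$, there is a $z$ with $m(z)=1-j/n$, and it satisfies $1-z=O(j/n)$.

By convexity in $\log z$, this $z$ attains the infimum defining $\phi_n(j)$. In particular $\phi_n(j)\ge z^j=e^{-O(j^2/n)}$, which tends to $1$ if $j=o(\sqrt n)$.

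Put $\ell=n-2-j$, and write $\mathbf P_z$ for probability under the tilted law. Then
$$\mathbf P(S_{n-k}=\ell)=\phi_n(j)\,f(z)^{-k}z^2\,\mathbf P_z(S_{n-k}=\ell),$$
where $f(z)^{-k}z^2\to1$. Moreover $\delta=\ell-(n-k)m(z)$ is bounded.

Let $\psi_z$ be the characteristic function of the centred tilted law. Since $p_i^z\le p_i/p_0$, Taylor's formula and dominated convergence give
$$\psi_z(u)=1-\sigma^2u^2/2+o(u^2)\qquad\text{as }(z,u)\to(1,0).$$
For $z$ near $1$ and $|u|\le\pi$, we also have
$$|\psi_z(u)|^2\le1-2p_0^zp_1^z(1-\cos u)\le e^{-cu^2}$$
with a fixed $c>0$. Fourier inversion and dominated convergence now give, along any sequence $j=j_n$ in the stated range,
$$\sqrt n\,\mathbf P_z(S_{n-k}=\ell)=\frac1{2\pi}\int_{-\pi\sqrt n}^{\pi\sqrt n}\psi_z\Big(\frac x{\sqrt n}\Big)^{n-k}e^{-\mathrm ix\delta/\sqrt n}\,dx\to\frac1{\sigma\sqrt{2\pi}}.$$
This proves (12). ∎

**Lemma 6.** *For a set of integers $A\subset[0,n^{2/3}]$, put*
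$$M_A=\#\{v\le n:\xi_v\in A\},\qquad \lambda=n\sum_{i\in A}p_i\phi_n(i),$$
*and let $\widetilde M_A$ be binomial with parameters $n$ and $\lambda/n$. Uniformly in $A$ and $K\ge1$,*
$$\mathbf E'\min(K,M_A)=(1+o(1))\,\mathbf E\min(K,\widetilde M_A).$$

*Proof.* By (12), for fixed $k$ the factorial moments satisfy, uniformly in $A$,
$$\mathbf E'(M_A)_k=(1+o(1))\,n^k\sum_{i_1,\dots,i_k\in A}p_{i_1}\cdots p_{i_k}\,\phi_n(i_1+\dots+i_k).$$
Since the variance is finite, there is a sequence $a_n=o(\sqrt n)$ with $n\mathbf P(\xi>a_n)\to0$. For an upper bound on the sum, use (10). For a lower bound, restrict it to $i_1,\dots,i_k\le a_n$, where the factor $\phi_n$ tends to $1$ uniformly. We obtain
$$\mathbf E'M_A=(1+o(1))\lambda,\qquad (1-o(1))(\lambda-o(1))_+^k\le\mathbf E'(M_A)_k\le(1+o(1))\lambda^k.\tag{13}$$
The binomial variable satisfies the same relations. If $\lambda=0$, both sides of the lemma vanish.

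It suffices to consider sequences $A=A_n$ and $K=K_n$ along which $\lambda>0$, $\lambda\to\lambda_\infty\in[0,\infty]$ and $K\to K_\infty\in\{1,2,\dots,\infty\}$. Let $M$ be either of the two counts, under its own law.

* **$\lambda_\infty=0$.** We have $M-M(M-1)\le\min(K,M)\le M$. So (13) gives $\mathbf E\min(K,M)\sim\lambda$.
* **$0<\lambda_\infty<\infty$.** By (13), $M$ converges in law to a Poisson variable $\Pi$ of mean $\lambda_\infty$, and is bounded in $L^2$. So $\mathbf E\min(K,M)\to\mathbf E\min(K_\infty,\Pi)>0$.
* **$\lambda_\infty=\infty$.** By (13), $M/\lambda\to1$ in $L^2$. Since $|\min(K,M)-\min(K,\lambda)|\le\min(K,\lambda)\,|M/\lambda-1|$, we get $\mathbf E\min(K,M)\sim\min(K,\lambda)$.

In each case the two counts have the same asymptotics. ∎

**Part (a).** Replace $r(\xi_v)$ by $0$ whenever $\xi_v>n^{2/3}$. Since $\mathbf EX=1$, (11) and (12) show that this changes the expectation in (9) by at most
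$$\frac{n\,\phi_n(\lfloor n^{2/3}\rfloor)}{\mathbf P(S_n=n-2)}=o(1).$$
It changes $n\widetilde G_n(K)$ by at most $n\phi_n(\lfloor n^{2/3}\rfloor)=o(1)$.

For nonnegative numbers $x_v$,
$$\operatorname{Top}_K(x_1,\dots,x_n)=\int_0^\infty\min\big(K,\#\{v:x_v>t\}\big)\,dt.$$
Apply Lemma 6 to $A=\{i\le n^{2/3}:p_i>0,\ r(i)>t\}$ and integrate over $t$. By (9),
$$nP_n(K)=(1+o(1))\,n\widetilde G_n(K)+o(1)$$
uniformly in $K$. Since $nP_n(K)\ge1$, this proves (a).

**Part (b).** Fix $a\ge0$. Replacing all entries with $\xi_v>a$ by $0$ lowers $G_n(K)$ by at most $\mathbf E[X;\xi>a]\le\mathbf E[\xi;\xi>a]$. Each remaining entry is kept with probability at least $\phi_n(a)$. Considering the $K$ largest of them gives
$$\phi_n(a)\big(G_n(K)-\mathbf E[\xi;\xi>a]\big)\le\widetilde G_n(K)\le G_n(K).$$
Under the general hypothesis of (b), we can choose $a=a_n=o(\sqrt n)$ with $\mathbf E[\xi;\xi>a_n]=o(G_n(1))$. Then $\widetilde G_n(K)\sim G_n(K)$ uniformly in $K$.

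If $\mathbf E\xi^3<\infty$, the hypothesis holds, because $\mathbf E[\xi;\xi>\varepsilon\sqrt n]=o(1/n)$ and $G_n(1)\ge\mathbf EX/n=1/n$.

**Part (c).** Choose integers $k_j$ with $\log k_j\ge j\,2^{k_{j-1}}k_{j-1}!$ for $j\ge2$, and put $\varepsilon_j=k_j^{-3}\log^3k_j$. Take $k_1\ge3$ so large that $\sum k_j\varepsilon_j\le1/2$. Define
$$p=\Big(1-\sum_j\varepsilon_j\Big)\mathrm{Poisson}(\theta)+\sum_j\varepsilon_j\delta_{k_j},\qquad \theta=\frac{1-\sum k_j\varepsilon_j}{1-\sum\varepsilon_j}\in[\tfrac12,1].$$
This law is critical, has full support, and has all moments of order less than $3$. We have $r(i)\le1$ unless $i=k_l-1$ for some $l$, and
$$r(k_l-1)\le1/p_{k_l-1}\le2^{k_l}k_l!.$$

Let $k=k_j$ and $n=\lfloor k^2/\log^2k\rfloor$, and let $j\to\infty$. Since $np_{k-1}\to0$,
$$nG_n(1)\ge r(k-1)\big(1-(1-p_{k-1})^n\big)\sim nkp_k\ge(1-o(1))\log k.$$
On the other hand, (11) gives, for some $c>0$,
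$$n\widetilde G_n(1)\le\max_{i<k-1}r(i)+n\phi_n(k-1)\le\frac{\log k}j+k^2e^{-c\log^2k}=o(\log k).$$
By (a), $P_n/G_n(1)\to0$ along this sequence. ∎

## 6. Proof of Theorem 3

Take $w=p$, so that $Z_n$ is the probability that the unconditioned tree has size $n$.

We first recall why $Z_n=e^{-o(n)}$. Grafting one tree onto the last leaf of another gives $Z_{n+m-1}\ge Z_nZ_m/p_0$. By Fekete's lemma, $Z_n^{1/n}$ converges. The limit is $1$, because the total size has no exponential moment. Indeed, its mean is infinite if $\mu=1$, and $f$ has radius of convergence $1$ if $\mu<1$.

Thus $\mathbf P(S_n=n-1)=e^{-o(n)}$. By (3) and Hoeffding's inequality, $\mathbf P(|N_i/n-p_i|>\varepsilon)$ is exponentially small in $n$ for fixed $i$ and $\varepsilon>0$.

Write $r(i)=\kappa(i+1)+e(i)$, where $e(i)=o(i)$, and put $W=\sum_v r(Y_v)$. Since $\sum_v(Y_v+1)=2n-2$,
$$\frac Wn=\kappa\,\frac{2n-2}n+\frac1n\sum_v e(Y_v).$$
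Vertices with $Y_v>L$ contribute at most $2\sup_{i>L}|e(i)|/(i+1)$ in absolute value to the last term. This bound tends to $0$ as $L\to\infty$. The contribution of the other vertices is controlled by finitely many $N_i$. Hence, outside an event of exponentially small probability, $W/n$ is within $\varepsilon$ of
$$2\kappa+\mathbf Ee(\xi)=\mu+\kappa(1-\mu)=1.$$
The last equality holds because $\kappa=1$ when $\mu<1$, as $f$ then has radius of convergence $1$.

For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
$$\big|\max_v r(Y_v)-\kappa\Delta_n\big|\le\varepsilon\Delta_n+C_\varepsilon.$$
Also $\mathbf E\Delta_n\to\infty$, by (1). Finally, $P_n=\mathbf E[\max_v r(Y_v)/W]$ by Section 2. Both $\max_v r(Y_v)/W$ and $\Delta_n/n$ are at most $1$, so the exceptional event contributes $o(1/n)$ to their expectations. Letting $\varepsilon\downarrow0$ gives $P_n\sim\kappa\,\mathbf E\Delta_n/n$. ∎

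## 7. Examples

**Power laws.** Suppose that all $p_i>0$ and $p_i\sim ci^{-1-\gamma}$, with $\gamma>1$.

* If $\mu=1$ and $\gamma>2$, then $\mathbf P(X>t)\sim(c/\gamma)t^{-\gamma}$. The usual asymptotics for maxima give $nG_n(1)\sim\Gamma(1-1/\gamma)(cn/\gamma)^{1/\gamma}$. Since $\mathbf E[\xi;\xi>\varepsilon\sqrt n]=O(n^{(1-\gamma)/2})$, Theorem 2(b) applies:
$$P_n\sim\Gamma(1-1/\gamma)\,(c/\gamma)^{1/\gamma}\,n^{1/\gamma-1}.$$
* If $\mu=1$ and $1<\gamma<2$, then $\Delta_n/(c\,\Gamma(-\gamma)n)^{1/\gamma}$ converges in law to $\Delta^*$, the largest jump of the normalized excursion of the spectrally positive stable process with Laplace exponent $\lambda^\gamma$. These variables have uniformly exponential tails [9, §1 and Theorem 3], so their means converge. Theorem 3 gives
$$P_n\sim\mathbf E[\Delta^*]\,\big(c\,\Gamma(-\gamma)\big)^{1/\gamma}\,n^{1/\gamma-1}.$$
* If $\mu<1$, then $\Delta_n/n\to1-\mu$ in probability [4, 5], so $P_n\to1-\mu$.

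**Slow polynomial rates with exponential tails.** Let $p$ be critical with full support. Suppose $p_i\asymp a^i$ for even $i$ and $p_i\asymp b^i$ for odd $i$, where $0<b<a<1$. The ratio hypothesis of [1] fails for this law.

Let $I$ be the odd integer nearest to $\log n/\log(1/b)$. The value $I$ occurs among $\xi_1,\dots,\xi_n$ with probability bounded away from $0$, and $r(I)\asymp nIa^I$. Conversely,
$$nG_n(1)\le\max_{i\le I}r(i)+n\mathbf E[\xi;\xi>I]=O(nIa^I).$$
By Theorem 2(b),
$$P_n\asymp n^{-\log a/\log b}\log n.$$

**Non-convergence.** Let $w_i=4^{-i}$, except that $w_{k_j}=k_j!$ along a sequence $10\le k_1<k_2<\cdots$ chosen inductively.

Given $k_1,\dots,k_j$, the weights modified only at these indices have full support, $\rho=4$ and $\Phi(4)=\infty$. So they have $\beta=0$, and Theorem 1(b) provides $n_j>k_j$ with $P_{n_j}<1/j$. Choose $k_{j+1}>n_j$. Later modifications do not affect $T_{n_j}$.

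The final weights have $\rho=0$, hence $\beta=1$. Therefore
$$\liminf P_n=0,\qquad\limsup P_n=1.$$
Using $w_{k_j}=k_j^{-3}$ instead gives $\rho=1$ and $\Phi'(1)<\Phi(1)$. This is a conditioned subcritical Galton–Watson tree with $\liminf P_n=0$ and $\limsup P_n=1-\mu>0$.
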